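\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frp}{\mathfrak p}
\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newcommand{\para}[1]{\medskip\noindent(#1)\ }
\newcommand{\heading}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}

\begin{document}
\title{\bf A short proof of Kaneda's theorem on the Frobenius direct image of the structure sheaf in type $\rG_2$}
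\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kaneda's decomposition of the Frobenius direct image of the structure sheaf of the adjoint variety of type $\rG_2$, and of the nonvanishing of its self extension. The proof uses neither Kazhdan-Lusztig theory nor socle series, and it holds in characteristic at least $7$.
\end{abstract}

In large characteristic the distinct indecomposable summands of the Frobenius direct image $F_*\cO_{G/P}$ form a complete strongly exceptional collection if $G/P$ is a projective space, the flag variety of $\mathrm{SL}_3$ \cite{HKR}, or a quadric \cite{La}; see \cite{Sa} for further cases. On the adjoint variety of type $\rG_2$, Kaneda and Ye \cite{KY} found such a collection among the subquotients of $F_*\cO_{G/P}$. Kaneda \cite{K} then proved, for $p\geq11$, that its six members are direct summands, that there is exactly one more indecomposable summand, and that this one produces a self extension. His proof starts from the socle series of a $G_1P$-Verma module, computed from periodic Kazhdan-Lusztig polynomials by means of \cite{AbK} and Lusztig's character formula. He determines the layers, and splits the resulting filtration of $F_*\cO_{G/P}$ by computing the extensions between them. In this paper we obtain the direct sum first, from the regular representation of the Frobenius kernel, and then recognize the summands from their characters.

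To state the theorem, let $G$ be a simple algebraic group of type $\rG_2$ over an algebraically closed field $\Bbbk$ of characteristic $p$, with Frobenius kernel $G_1$. Let $P$ be the standard parabolic subgroup whose Levi factor has the short simple root $\alpha_1$, let $\frp$ be its Lie algebra, and put $\cP=G/P$. Write $\cL(M)$ for the sheaf on $\cP$ associated to a $P$-module $M$, and $M(n)$ for $M\otimes n\varpi_2$. The $7$-dimensional simple $G$-module $V$ has $P$-submodules $U\subset U^\perp$ of dimensions $2$ and $5$. Put
\[
E_0=\Bbbk,\quad E_1=\Bbbk(-1),\quad E_2=U^\perp(-1),\quad E_3=U(-1),\quad E_4=(V/U)(-2),\quad E_5=\Bbbk(-2),
\]
$\cE_i=\cL(E_i)$, and $\cM=\cL(\frp(-1))$. The set $W^P$ of minimal coset representatives in the Weyl group is the chain
$e<s_2<s_1s_2<s_2s_1s_2<s_1s_2s_1s_2<s_2s_1s_2s_1s_2$
in the Chevalley-Bruhat order. For $w\in W^P$ of length $i$, let $L_i$ be the simple $G_1$-module of highest weight $w\rho-\rho$. Then $\cE_i$ and $L_i$ are the $\cE(w)$ and $L(w)$ of \cite[1.1, 1.2, 2.1]{K}.

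\begin{thm}[Kaneda, for $p\geq11$]
Assume $p\geq7$.

{\rm(i)} There is an isomorphism of $\cO_\cP$-modules
\begin{multline*}
F_*\cO_\cP\simeq
(\cE_0\oplus\cM)\otimes L_0\ \oplus\ \cE_1\otimes L_1\ \oplus\ (\cE_2\oplus\cE_5)\otimes L_2\\
\oplus\ \cE_3\otimes L_3\ \oplus\ (\cE_4\oplus\cE_1)\otimes L_4\ \oplus\ \cE_5\otimes L_5,
\end{multline*}
and the sheaves $\cE_0,\dots,\cE_5,\cM$ are indecomposable.

{\rm(ii)} The $\cE_i$ are locally free of finite rank and defined over $\bbZ$. They form a strongly exceptional collection which generates $\mathrm D^b(\mathrm{coh}\,\cP)$, so in particular is Karoubian complete. Moreover, $\Hom_\cP(\cE_i,\cE_j)\neq0$ iff $i\geq j$.

{\rm(iii)} $\Ext^1_\cP(F_*\cO_\cP,F_*\cO_\cP)\neq0$.
\end{thm}

The terms in (i) are grouped as the proof produces them. The coefficient of $L_i$ is the sheaf of $G_1$-homomorphisms from the projective cover of $L_i$ to $F_*\cO_\cP$. It is automatically a direct summand, and it is a homogeneous bundle because the projective cover lifts to $G$. In \S1 we find its character from six Euler characteristics. The characters leave only five scalars undetermined, and in \S2 we show that none of them is zero. We prove (iii) and the indecomposability of $\cM$ in \S3, and (ii) in the appendix. No result of \cite{K} or \cite{KY} is assumed. The socle series, which is not part of the theorem, is neither used nor recovered.

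Several ideas are borrowed. Cai and Krylov \cite{CK} split Frobenius direct images on wonderful compactifications by idempotents of the restricted enveloping algebra. Samokhin \cite{Sa} finds multiplicity spaces from the cohomology of Frobenius pull-backs of test bundles; we need only the Euler characteristics. The decomposition numbers in (1.4) are long known, cf.\ the tables of \cite{A} used in \cite{K}, and are rederived for completeness. The diagrams in (2.2) are an instance of the quiver description of homogeneous bundles \cite{BK}, \cite{AG}. It is Kaneda's idea to exclude splittings by mapping into induced modules, as in (2.1) and (2.3), and the pair of sheaves in (3.1) and the exact sequence in (3.2) are also his. The appendix starts from Kuznetsov's collection \cite{Ku}, and proves generation by tensoring with the fundamental representations, as in \cite{KY} and \cite{K}.

\heading{1}{Characters of the multiplicity modules}

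\para{1.1}
Throughout, $p\geq7$. Our conventions are those of \cite{J}. Thus $T\subset B\subset P$ with the roots of $B$ negative, $\Lambda$ is the character group of $T$, $w\bullet\nu=w(\nu+\rho)-\rho$, $\nabla(\nu)=\ind_B^G\nu$, $L(\nu)$ is the simple $G$-module of highest weight $\nu$, and $?^{[1]}$ is the Frobenius twist. The Frobenius morphisms $F$ of $G$ and $\cP$ are the geometric ones.

Write $(a,b)$ for $a\varpi_1+b\varpi_2$. Then $s_1(a,b)=(-a,a+b)$ and $s_2(a,b)=(a+3b,-b)$. The positive roots, beginning with $\alpha_1$ and $\alpha_2$, are
\[
\begin{array}{c|cccccc}
\alpha&(2,-1)&(-3,2)&(3,-1)&(0,1)&(-1,1)&(1,0)\\ \hline
\langle(a,b),\alpha^\vee\rangle&a&b&a+b&a+2b&a+3b&2a+3b
\end{array}
\]
The \emph{degree} of $(a,b)$ is its coefficient of $\alpha_2$, namely $a+2b$.

For $a\geq0$ put $[a,b]=\ind_B^P(a,b)$. This $P$-module has weights $(a,b)-j\alpha_1$, $0\leq j\leq a$, and is simple if $a<p$. We write $M\sim S_1+\dots+S_r$ to list the composition factors of a $P$-module $M$. For $a+a'<p$, which will always hold below, the Clebsch-Gordan rule reads
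\[
[a,b]\otimes[a',b']\sim\sum_{j=0}^{\min(a,a')}[a+a'-2j,\,b+b'+j],
\qquad [a,b]^*\simeq[a,-a-b].
\tag{1}
\]
The $G$-modules $V=\nabla(1,0)$ and $\frg=\mathrm{Lie}\,G=\nabla(0,1)$ are simple, and
\[
\begin{gathered}
V\sim[1,0]+[2,-1]+[1,-1],\qquad \frg/\frp\sim[0,1]+[3,-1],\\
\frp\sim[0,0]+[2,-1]+[3,-2]+[0,-1].
\end{gathered}
\tag{2}
\]
The submodules $U=[1,-1]$ and $U^\perp$ of $V$ are the sums of the weight spaces of degree $\leq-1$ and $\leq0$. Hence they are defined over $\bbZ$, and so are the locally free sheaves $\cE_i$. We have
\[
E_2\sim[2,-2]+[1,-2],\qquad E_3=[1,-2],\qquad E_4\sim[1,-2]+[2,-3].
\tag{3}
\]
A simple $G$-module contains just one $B$-stable line. Therefore $U^\perp$ and $\frp$ have simple $P$-socles, $[1,-1]$ and $[0,-1]$ respectively, and $V/U\simeq(U^\perp)^*$ is not semisimple.

Put $\rH^i(M)=\rH^i(\cP,\cL(M))$ and $\chi(M)=\sum_i(-1)^i\ch\rH^i(M)$. For $\nu=(a,b)$, the module $\rH^i([a,b])$ is the cohomology of the line bundle of weight $\nu$ on $G/B$. Also $\chi(M)=\sum_\nu(\dim M_\nu)\chi(\nu)$, where $\chi(\nu)$ is given by Weyl's character formula.

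\para{1.2}
Besides Steinberg's tensor product theorem we use the following standard results.

\smallskip\noindent
{\bf Kempf} \cite[II.2.6, 4.5, 5.4]{J}. One has $\rH^0([a,b])\neq0$ iff $b\geq0$. If $b\geq-1$, then $\rH^i([a,b])=0$ for all $i>0$.

\smallskip\noindent
{\bf Bott} \cite[II.5.5, 5.6]{J}. Let $\nu=(a,b)$ with $a\geq0$ and $|\langle\nu+\rho,\alpha^\vee\rangle|\leq p$ for all roots $\alpha$. If $\nu+\rho$ is singular, $[a,b]$ has no cohomology. If $w\bullet\nu$ is dominant, its only cohomology is $\nabla(w\bullet\nu)=L(w\bullet\nu)$, in degree $\ell(w)$.

\smallskip\noindent
{\bf Sum formula} \cite[II.8.19]{J}. Let $\nu$ be dominant with all $n_\alpha=\langle\nu+\rho,\alpha^\vee\rangle\leq p^2$. Then
\[
J(\nu)=\sum_{\alpha>0}\ \sum_{0<mp<n_\alpha}\chi(\nu-(n_\alpha-mp)\alpha)
\]
is a linear combination of the characters of the composition factors of $\nabla(\nu)/L(\nu)$, in which each has a coefficient at least equal to its multiplicity.

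\smallskip\noindent
{\bf Translation principle} \cite[II.7.18]{J}. Let $w,z$ lie in the affine Weyl group $W\ltimes p\Lambda$, and let $s\in\{s_1,s_2\}$. If $w\bullet0$, $z\bullet0$ and $zs\bullet0$ are dominant and $w\bullet0<ws\bullet0$, then $L(w\bullet0)$ has the same multiplicity in $\nabla(z\bullet0)$ as in $\nabla(zs\bullet0)$.

\smallskip\noindent
{\bf Lifting.} For a restricted weight $\lambda$, the action of $G_1$ on the projective cover $Q(\lambda)$ of the $G_1$-module $L(\lambda)$ extends to $G$. For $p\geq2h-2=10$ this is \cite[II.11.11]{J}. For $p=7$ it follows from \cite[Th.~1.1.1]{BNPS}, which is needed nowhere else.

\para{1.3}
Let $G$ act on the target of $F:\cP\to\cP$ through $F:G\to G$. Then $F_*\cO_\cP$ is $G$-equivariant, and $G_1$ acts on it $\cO_\cP$-linearly. For restricted $\lambda$ the coherent sheaf $\Hom_{G_1}(Q(\lambda),F_*\cO_\cP)$ is equivariant under $G/G_1\simeq G$, and so equals $\cL(M_\lambda)$ for a $P$-module $M_\lambda$. The regular module of the algebra $\mathrm{Dist}(G_1)$ is $\bigoplus_\lambda Q(\lambda)^{\oplus\dim L(\lambda)}$. Applying $\Hom_{G_1}(?,F_*\cO_\cP)$ to it, we obtain an isomorphism of $\cO_\cP$-modules
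\[
F_*\cO_\cP\simeq\bigoplus_\lambda\cL(M_\lambda)\otimes L(\lambda).
\tag{1}
\]
It remains to find the $M_\lambda$.

For a $P$-module $S$ one has $F^*\cL(S)\simeq\cL(S^{[1]})$. As $\Hom_{G_1}(Q(\lambda),?)$ is exact, the projection formula gives isomorphisms of $G$-modules
\[
\Hom_{G_1}(Q(\lambda),\rH^i(S^{[1]}))\simeq\rH^i(M_\lambda\otimes S)^{[1]}.
\tag{2}
\]
Every finite dimensional $G$-module $Z$ has character $\sum_\lambda\ch L(\lambda)\ch\Hom_{G_1}(Q(\lambda),Z)$, as one checks on simple modules by Steinberg's theorem. Hence
\[
\chi(S^{[1]})=\sum_\lambda\chi(M_\lambda\otimes S)^{[1]}\ch L(\lambda).
\tag{3}
\]
By Steinberg's theorem again, the left hand side determines each $\chi(M_\lambda\otimes S)$.

\para{1.4}
We will apply (1.3.3) to modules $S$ whose nonzero weights are roots. This involves twelve induced modules. For $0\leq i\leq5$ put
$\lambda_i=p\varpi_1+(s_1s_2s_1\cdots)\bullet0$ and $\mu_i=p\varpi_2+(s_2s_1s_2\cdots)\bullet0$,
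with $i$ factors in each product:
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
\lambda_i+\rho&(p+1,1)&(p-1,2)&(p-4,3)&(p-5,3)&(p-5,2)&(p-4,1)\\
\mu_i+\rho&(1,p+1)&(4,p-1)&(5,p-2)&(5,p-3)&(4,p-3)&(1,p-2)
\end{array}
\]
Put $X_i=\chi(\lambda_i)$, $Y_i=\chi(\mu_i)$, $x_i=\ch L(\lambda_i)$, $y_i=\ch L(\mu_i)$, and $X_6=x_6=1$. Regard $L_i$ as a $G$-module of restricted highest weight, with character $l_i$. With $v=\ch V$ and $g=\ch\frg$ we have
\[
(l_0,\dots,l_5)=(1,y_1,x_2,y_3,x_4,y_5),\qquad x_0=v^{[1]},\qquad y_0=g^{[1]}.
\]

Reflecting the terms of the sum formula into the dominant chamber, one finds
$J(\lambda_i)=X_{i+1}-X_{i+2}+\dots\pm X_6$ and $J(\mu_5)=J(\lambda_1)$. By descending induction $J(\lambda_i)=x_{i+1}$, and so
\[
X_i=x_i+x_{i+1},\qquad Y_5=y_5+x_2.
\tag{1}
\]
The other five sums are
\begin{alignat*}{2}
J(\mu_4)&=Y_5+X_1+X_3-X_4+X_5-1&&=y_5+x_1+2x_2+x_3,\\
J(\mu_3)&=Y_4-Y_5+X_0+X_2+X_4-X_5+1&&=y_4+x_0+2x_1+x_2+2x_3+x_4,\\
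J(\mu_2)&=Y_3-Y_4+Y_5-X_0+X_1+X_3+X_5-1&&=y_3+2x_2+x_3+2x_4+x_5,\\
J(\mu_1)&=Y_2-Y_3+Y_4-Y_5+X_0-X_1+X_2+X_4+1&&=y_2+2x_3+x_4+2x_5+1,\\
J(\mu_0)&=Y_1-Y_2+Y_3-Y_4+Y_5-X_0+X_1-X_2+X_3-1&&=y_1+2x_4.
\end{alignat*}
We claim that each $\nabla(\mu_i)$ is multiplicity free, so that $Y_i-y_i$ is the last expression for $J(\mu_i)$ with every coefficient $2$ replaced by $1$. This is proved line by line, the second equality in each line using the claim for the lines above. A coefficient $2$ in $J(\mu_i)$ occurs only at an $x_j$ with $j\geq1$ and $j\equiv i\bmod2$. For such $j$, the simple reflection appended in passing from $\mu_i$ to $\mu_{i+1}$ is the one removed in passing from $\lambda_j$ to $\lambda_{j-1}>\lambda_j$. By the translation principle $L(\lambda_j)$ has the same multiplicity in $\nabla(\mu_i)$ as in $\nabla(\mu_{i+1})$, which is multiplicity free. This proves the claim. We retain only
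\[
Y_0=y_0+y_1+x_4,\qquad Y_4-Y_3=y_5-y_3-x_0-x_4.
\tag{2}
\]

\para{1.5}
Since $\chi(pw^{-1}\varpi)=(-1)^{\ell(w)}\chi(p\varpi+w\bullet0)$, each $\chi(p\beta)$ with $\beta$ a root is one of the $(-1)^iX_i$ or $(-1)^iY_i$. Summing over weights, we get from (1.4.1) and (1.4.2)
\[
\begin{alignedat}{2}
\chi([0,0]^{[1]})&=1&&=l_0,\\
\chi([1,0]^{[1]})&=X_0-X_1&&=v^{[1]}l_0-l_2,\\
\chi([1,-1]^{[1]})&=X_4-X_5&&=-l_0+l_4,\\
\chi([0,1]^{[1]})&=Y_0&&=g^{[1]}l_0+l_4+l_1,\\
\chi([0,-1]^{[1]})&=-Y_5&&=-l_2-l_5,\\
\chi([3,-2]^{[1]})&=X_4-X_5+Y_4-Y_3&&=-(v+1)^{[1]}l_0+l_5-l_3.
\end{alignedat}
\tag{1}
\]
We compare these with the modules predicted by the theorem,
\[
N_0=E_0\oplus\frp(-1),\quad N_1=E_1,\quad N_2=E_2\oplus E_5,\quad N_3=E_3,\quad N_4=E_4\oplus E_1,\quad N_5=E_5.
\]
The following table gives $\chi(S'\otimes S)$, with a row for each of the six modules $S$ in (1) and a column for each composition factor $S'$ of the $N_i$.
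\[
\begin{array}{c|ccccccc}
S'&[0,0]&[0,-1]&[0,-2]&[1,-2]&[2,-2]&[2,-3]&[3,-3]\\
\text{occurs in}&N_0&N_0,N_1,N_4&N_0,N_2,N_5&N_2,N_3,N_4&N_0,N_2&N_4&N_0\\ \hline
{[0,0]}&1&0&0&0&0&0&0\\
{[1,0]}&v&0&0&0&-1&0&1\\
{[1,-1]}&0&0&0&0&0&1&-1\\
{[0,1]}&g&1&0&0&0&0&-1\\
{[0,-1]}&0&0&-1&0&0&0&1\\
{[3,-2]}&-1&0&1&-1&0&1&-v-1
\end{array}
\]
It is read off from (1.1.1). Indeed, the only nondominant weights $\nu$ which arise with $\nu+\rho$ regular are $(3,-2)$, $(4,-3)$, $(4,-4)$, $(3,-4)$, $(0,-3)$ and $(6,-5)$, where $\chi(\nu)$ is $-1,1,-1,1,-1$ and $-v$ respectively.

Adding the columns belonging to $N_i$, we see that the coefficient of $l_i$ in each line of (1) is $\chi(N_i\otimes S)^{[1]}$. Write $M_i$ for $M_\lambda$ when $L(\lambda)=L_i$. By (1.3.3) we then have, for all six $S$,
\[
\chi(M_i\otimes S)=\chi(N_i\otimes S),\qquad \chi(M_\lambda\otimes S)=0\ \text{ for the remaining }\lambda.
\]

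These six values determine the character of a $P$-module. To see this, let $K$ be the field of fractions of $\bbZ[\Lambda]$. Characters of $P$-modules lie in the fixed field $K^{s_1}$, which has dimension $6$ over $K^W$. Weyl's formula extends $\chi$ to a $K^W$-linear map $K\to K^W$. Consider the linear map
\[
K^{s_1}\to(K^W)^6,\qquad f\mapsto(\chi(f\ch S))_S.
\]
Each line of (1) introduces one new $l_i$, with coefficient $\pm1$, so the images of the $\ch N_i$ form a basis. The map is therefore onto, and hence injective. We have proved

\begin{prop}
One has $\ch M_i=\ch N_i$ for $0\leq i\leq5$, and all other $M_\lambda$ are zero.
\end{prop}

\heading{2}{The summands of $F_*\cO_\cP$}

\para{2.1}
To pass from characters to modules we need two facts about morphisms.

\begin{lem}
{\rm(i)} For $a=2,3$, every morphism $\cL([a,-a])\to F_*\cO_\cP$ factors through $\cO_\cP\subset F_*\cO_\cP$. In particular, none is injective.

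{\rm(ii)} $\Hom_\cP(F_*\cO_\cP,\cL([2,-3]))=0$.
\end{lem}

\begin{proof}
The $P$-module $S=[a,0]^{[1]}(b)$ is simple of highest weight $(pa,b)$. An element of $\rH^0(S)$ is a $P$-equivariant function $G\to S$, and taking its coordinate $f$ of highest weight imbeds $\rH^0(S)$ in $\nabla(pa,b)\subset\Bbbk[G]$.

(i) Let $b=0$. As $\frp$ acts trivially on a Frobenius twist, $f$ is killed by the left invariant vector fields from $\frp$. Let $P'$ be the other maximal standard parabolic subgroup. Then $pa\varpi_1$ is a character of $P'$ with zero differential, and $\nabla(pa,0)=\ind_{P'}^G(pa\varpi_1)$. Thus $f$ is also killed by $\mathrm{Lie}\,P'$. These two subalgebras generate $\frg$, as $p>3$. Hence $f=f'\circ F$ with $f'\in\Bbbk[G]$, and necessarily $f'\in\nabla(a,0)$. By dimension, the injection $F^*:\rH^0([a,0])\to\rH^0([a,0]^{[1]})$ is therefore bijective. By adjunction it is the map
$\Hom_\cP(\cL([a,-a]),\cO_\cP)\to\Hom_\cP(\cL([a,-a]),F_*\cO_\cP)$.

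(ii) By (1.1.2) the canonical sheaf of $\cP$ is $\omega=\cL([0,-3])$. Duality for the finite morphism $F$ identifies the space in question with
\[
\rH^0(\cP,F^*\cL([2,-3])\otimes\omega^{1-p})=\rH^0([2,0]^{[1]}(-3))\subset\nabla(2p,-3)=0.\qedhere
\]
\end{proof}

\para{2.2}
Let $M$ be any $P$-module with the character of some $N_i$, and let $H\supset T$ be the Levi factor of $P$. The composition factors $[a,b]$ of $M$ are distinct and have $a\leq3<p$, so $M$ is their direct sum as an $H$-module. The group $P$ is generated by $H$ and the root subgroups of degree $-1$. As the degrees in $M$ lie between $-4$ and $0$, such a root subgroup, with root vector $\xi$, acts by $\sum_{n\leq4}(t\xi)^n/n!$. The structure of $M$ is thus determined by the action of the degree $-1$ part of $\frg$, which is an $H$-linear map $[3,-2]\otimes M\to M$.

By (1.1.1), each component $[3,-2]\otimes S\to S'$ of this map between two composition factors is unique up to a scalar, and it can be nonzero only along the following five arrows:
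\[
\begin{array}{ccccccccc}
{[0,-1]}&\to&[3,-3]&\leftarrow&[2,-2]&\qquad&[2,-2]&\qquad&[1,-2]\\
&&\downarrow&&&&\downarrow&&\downarrow\\
&&[0,-2]&&&&[1,-2]&&[2,-3]\\[1ex]
&&i=0&&&&i=2&&i=4
\end{array}
\]
No factor is the source of two arrows. So if the component along an arrow vanishes, its source is a $P$-submodule of $M$. By the remarks following (1.1.3), this does not happen in $N_i$. If it does not happen in $M$ either, then, each diagram being a tree, we can rescale the factors of $M$ to make its components equal to those of $N_i$. Hence

\begin{prop}
A $P$-module with the character of $N_i$, in which no arrow vanishes, is isomorphic to $N_i$.
\end{prop}

\para{2.3}
We check that no arrow vanishes in $M_i$. Recall from (1.3.1) that $\cL(M_i)$ is a direct summand of $F_*\cO_\cP$.

By (2.1.i), neither $[2,-2]$ nor $[3,-3]$ is a submodule of $M_0$ or $M_2$. This settles three arrows. If the arrow in $M_4$ vanished, $[2,-3]$ would be a direct summand of $M_4$, against (2.1.ii). Finally, if $[0,-1]$ were a submodule of $M_0$, then $\rH^0(M_0(1))$ would contain the trivial $G$-module. But by (1.3.2) and the formula for $Y_0$ in (1.4.2),
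\[
\rH^0(M_0(1))^{[1]}\simeq\Hom_{G_1}(Q(0),\nabla(\mu_0))\simeq\frg^{[1]}.
\]
Thus $M_i\simeq N_i$ for all $i$, and (1.3.1) becomes the decomposition stated in the introduction:

\begin{thm}
For $p\geq7$ one has $F_*\cO_\cP\simeq\bigoplus_{i=0}^5\cL(N_i)\otimes L_i$.
\end{thm}

As a numerical check, for $p=7$ the formulas of (1.4) give the $L_i$ the dimensions $1$, $6578$, $481$, $3419$, $38$, $267$. The $N_i$ have dimensions $10,1,6,2,6,1$, and the sum of the products is $16807=7^5$.

\heading{3}{Extensions and endomorphisms of $\cM$}

\para{3.1}
One has $\Ext^i_\cP(\cM,\cE_3)\simeq\rH^i(\frp^*\otimes U)$, and by (1.1)
\[
\frp^*\otimes U\sim[1,0]+[4,-2]+[3,-2]+[2,-1]+[1,-1]+[1,-1].
\]
By Bott, the only cohomology of these factors is $\rH^0([1,0])=V$, $\rH^1([4,-2])=V$ and $\rH^1([3,-2])=\Bbbk$. Therefore
\[
\dim\Ext^1_\cP(\cM,\cE_3)=1+\dim\Hom_\cP(\cM,\cE_3)>0.
\]
Both sheaves are direct summands of $F_*\cO_\cP$ by (2.3), which proves

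\begin{thm}
For $p\geq7$ one has $\Ext^1_\cP(F_*\cO_\cP,F_*\cO_\cP)\neq0$.
\end{thm}

\para{3.2}
The $\cE_i$ are exceptional by (A.1) below, and so indecomposable. We treat $\cM$ here.

\begin{prop}
One has $\End_\cP(\cM)=\Bbbk$, so $\cM$ is indecomposable.
\end{prop}

\begin{proof}
We may replace $\cM$ by $\cL(\frp)$. The submodule $\rH^0(\frp)$ of the simple $G$-module $\rH^0(\frg)=\frg$ lies in $\frp$, so it is zero. The sequence $0\to\cL(\frp)\to\frg\otimes\cO_\cP\to\cL(\frg/\frp)\to0$ therefore yields an imbedding of $G$-modules
\[
\End_\cP(\cL(\frp))\hookrightarrow\rH^1((\frg/\frp)^*\otimes\frp).
\]
We list the composition factors of $(\frg/\frp)^*\otimes\frp$ and apply Bott. The factor $[3,-2]$ has $\rH^1=\Bbbk$. The factors $[6,-4]$ and $[4,-3]$ have only $\rH^2$. The remaining ones, $[5,-3]$, $[3,-3]$, $[2,-2]$, $[1,-1]$, $[0,-1]$ and $[0,-2]$, have no cohomology. So all $G$-composition factors of $\End_\cP(\cL(\frp))$ are trivial, and the simple group $G$ acts trivially on it. Hence $\End_\cP(\cL(\frp))=\End_P(\frp)$. This equals $\Bbbk$, because the socle of $\frp$ is simple and occurs only once as a composition factor.
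\end{proof}

\bigskip
\begin{center}{\bf Appendix}\end{center}

We prove the remaining assertions of part (ii) of the theorem, using only (1.1) and the theorems of Kempf and Bott. We quote two general facts from \cite{Bo}. A mutation of an exceptional sequence is exceptional and generates the same triangulated subcategory. That subcategory is admissible, so it is the whole category if its left orthogonal is zero.

\para{A.1}
Consider the sequence of $P$-modules
\[
[1,-3],\quad[0,-2],\quad[1,-2],\quad[0,-1],\quad[1,-1],\quad[0,0].
\tag{1}
\]
Let $S,S'$ be terms with $S'$ equal to $S$ or to its left. Apart from one copy of $[0,0]$ when $S=S'$, the composition factors of $S^*\otimes S'$ are among $[0,-1]$, $[0,-2]$, and the $[a,b]$ with $a\in\{1,2\}$ and $-3\leq b\leq-1$. By Bott none of these has cohomology. So the sheaves associated to (1) form an exceptional sequence.

From the first sheaf to the second, and from the fourth to the fifth, $\Ext^\bullet_\cP$ is $\rH^\bullet([1,0])=V$, in degree $0$. The corresponding coevaluation and evaluation maps are the sheafifications of the injection and the surjection, respectively, in
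\[
0\to[1,-3]\to V(-2)\to E_4\to0,\qquad
0\to E_2\to V(-1)\to[1,-1]\to0.
\]
Thus $(\cE_5,\cE_4,\dots,\cE_0)$ arises from (1) by mutating the first term to the right and the fifth to the left. It is therefore exceptional: $\Ext^\bullet_\cP(\cE_i,\cE_i)=\Bbbk$, and $\Ext^\bullet_\cP(\cE_i,\cE_j)=0$ for $i<j$.

\para{A.2}
Now let $i>j$. The composition factors of the $E_n$ and of their duals are
\[
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\ \hline
E_n&[0,0]&[0,-1]&[2,-2],[1,-2]&[1,-2]&[1,-2],[2,-3]&[0,-2]\\
E_n^*&[0,0]&[0,1]&[2,0],[1,1]&[1,1]&[1,1],[2,1]&[0,2]
\end{array}
\]
By (1.1.1), every composition factor $[a,b]$ of $E_i^*\otimes E_j$ has $b\geq-1$, and at least one has $b\geq0$. By Kempf, $\Ext^n_\cP(\cE_i,\cE_j)=0$ for $n>0$ and $\Hom_\cP(\cE_i,\cE_j)\neq0$.

\para{A.3}
Let $\cA$ be the triangulated subcategory generated by the $\cE_i$, and write $S\in\cA$ for $\cL(S)\in\cA$. It contains the terms of (A.1.1), and hence $[2,-2]$ and $[2,-3]$ by (1.1.3). If $S\in\cA$, then $V\otimes S$ and $\frg\otimes S$ lie in $\cA$, their sheaves being sums of copies of $\cL(S)$. In each line below, all factors but the first are already known to lie in $\cA$, and so the first does too.
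\begin{align*}
V\otimes[1,-2]&\sim[3,-3]+[2,-2]+[2,-3]+[1,-2]+[0,-1]+[0,-2],\\
\frg\otimes[0,-1]&\sim[3,-2]+[3,-3]+[2,-2]+[0,0]+[0,-1]+[0,-2],\\
V\otimes[1,-1]&\sim[2,-1]+[3,-2]+[2,-2]+[1,-1]+[0,0]+[0,-1],\\
V\otimes[0,0]&\sim[1,0]+[2,-1]+[1,-1],\\
V\otimes[2,-2]&\sim[4,-3]+[3,-2]+[3,-3]+[2,-2]+[1,-1]+[1,-2]+[0,-1],\\
\frg\otimes[1,-1]&\sim[4,-2]+[4,-3]+[3,-2]+[2,-1]+[2,-2]+[1,0]+2[1,-1]+[1,-2],\\
V\otimes[2,-1]&\sim[3,-1]+[4,-2]+[3,-2]+[2,-1]+[1,0]+[1,-1]+[0,0],\\
\frg\otimes[0,0]&\sim[0,1]+[3,-1]+[3,-2]+[2,-1]+[0,0]+[0,-1].
\end{align*}
In particular $[1,0]$ and $[0,1]$ lie in $\cA$. Hence $\cA$ contains the twist by $\cO_\cP(1)=\cL([0,1])$ of each of its generators (A.1.1), and so contains $\cO_\cP(n)$ for all $n\geq0$. If a complex $C$ is left orthogonal to $\cA$, its derived dual $C^\vee$ satisfies $\mathrm R\Gamma(\cP,C^\vee(n))=0$ for all $n\geq0$. As $\cO_\cP(1)$ is ample, $C=0$. We have obtained

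\begin{thm}
For $p\geq7$ the sequence $(\cE_5,\dots,\cE_0)$ is strongly exceptional and generates $\mathrm D^b(\mathrm{coh}\,\cP)$, and $\Hom_\cP(\cE_i,\cE_j)\neq0$ iff $i\geq j$.
\end{thm}

\begin{thebibliography}{BNPS}

\bibitem[AbK]{AbK} Abe, N. and Kaneda, M., {\it Loewy series of parabolically induced $G_1T$-Verma modules}, J. Inst. Math. Jussieu {\bf 14} (2015), 185--220

\bibitem[AG]{AG} \'Alvarez-C\'onsul, L. and Garc\'{\i}a-Prada, O., {\it Dimensional reduction and quiver bundles}, arXiv:math/0112160

\bibitem[A]{A} Andersen, H.H., {\it An inversion formula for the Kazhdan-Lusztig polynomials for affine Weyl groups}, Adv. Math. {\bf 60} (1986), 125--153

\bibitem[BNPS]{BNPS} Bendel, C.P., Nakano, D.K., Pillen, C. and Sobaje, P., {\it On Donkin's tilting module conjecture I: lowering the prime}, Represent. Theory {\bf 26} (2022), arXiv:2103.14164

\bibitem[Bo]{Bo} Bondal, A.I., {\it Representations of associative algebras and coherent sheaves}, Math. USSR Izv. {\bf 34} (1990), 23--42

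\bibitem[BK]{BK} Bondal, A.I. and Kapranov, M.M., {\it Homogeneous bundles}, in ``Helices and Vector Bundles'', LMS Lecture Note Ser. {\bf 148} (1990), 45--55

\bibitem[CK]{CK} Cai, M. and Krylov, V., {\it Decomposition of Frobenius pushforwards of line bundles on wonderful compactifications}, arXiv:2209.01481

\bibitem[HKR]{HKR} Hashimoto, Y., Kaneda, M. and Rumynin, D., {\it On localization of $\bar D$-modules}, Contemp. Math. {\bf 413} (2006), 43--62

\bibitem[J]{J} Jantzen, J.C., Representations of Algebraic Groups, 2nd ed., 2003 (American Math. Soc.)

\bibitem[K]{K} Kaneda, M., {\it On the Frobenius direct image of the structure sheaf of a homogeneous projective variety}, arXiv:1704.01780

\bibitem[KY]{KY} Kaneda, M. and Ye, J., {\it Some observations on Karoubian complete strongly exceptional posets on the projective homogeneous varieties}, arXiv:0911.2568

\bibitem[Ku]{Ku} Kuznetsov, A., {\it Hyperplane sections and derived categories}, arXiv:math/0503700

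\bibitem[La]{La} Langer, A., {\it D-affinity and Frobenius morphism on quadrics}, IMRN (2008), rnm145

\bibitem[Sa]{Sa} Samokhin, A., {\it The Frobenius morphism on flag varieties, I, II}, arXiv:1410.3742, arXiv:1705.10187

\end{thebibliography}
\end{document}
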